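\documentclass[12pt]{article}
\usepackage{amssymb,latexsym,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}{Conjecture}

\newenvironment{proof}{\paragraph{\it Proof.}}{\hfill$\square$\vskip0.4cm}
\newenvironment{remark}{\paragraph{\it Remark.}}{\vskip0.4cm}
\def\done{\hfill$\square$\medskip}

\def\M{\mathcal{M}}
\def\B{\mathcal{B}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\kk{\mathbf{k}}
\def\rk{\operatorname{rk}}

\begin{document}

\title{A Generalized Lower Bound Theorem for Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all linear inequalities satisfied by the $h$-vectors of rank $r$
matroids which contain disjoint independent sets of prescribed sizes. If the
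sizes form the partition conjugate to $k_1\geq\dots\geq k_r\geq 1$, then the
$h$-polynomial is a non-negative combination of the polynomials
$t^j\prod_{i>j}(1+(k_i-1)t)$, and every valid linear inequality follows from
this. In particular the $h$-vector is non-decreasing up to degree
$\lfloor\sum_i(1-1/k_i)\rfloor$. For a matroid with $k$ disjoint bases this
degree is $\lfloor(1-1/k)r\rfloor$, whereas the injective Hard Lefschetz theorem
for toric hyperk\"ahler varieties reaches only to about $r/2$. We also obtain
sharp lower bounds for the Betti numbers of these varieties, a sharp bound for
the real zeros of the $h$-polynomial, and an extension to the Tutte polynomial.
Stanley's conjecture on pure $O$-sequences is not settled here. We prove its
analogue for simplicial posets, for every matroid with two disjoint bases.
\end{abstract}

\section{Introduction}

The generalized lower bound conjecture of McMullen and Walkup
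\cite{mcmullen-walkup} predicted that the $h$-vector of a simplicial
$r$-polytope satisfies
\begin{equation}\label{glb}
h_0\leq h_1\leq\dots\leq h_{\lfloor r/2\rfloor}.
\end{equation}
This is the linear part of the $g$-inequalities, which Stanley
\cite{stanley-toric} deduced from the Hard Lefschetz theorem. For polytopes
nothing is missing from (\ref{glb}): together with $h_0=1$ and $h_i=h_{r-i}$,
it implies every linear inequality valid for all simplicial $r$-polytopes.

Chari \cite{chari} proved (\ref{glb}) for coloop-free matroids of rank $r$.
Hausel and Sturmfels \cite{hausel-sturmfels}, Swartz \cite{swartz} and Hausel
\cite{hausel} explained this by an injective Hard Lefschetz theorem, which
also gives the non-linear $g$-inequalities. But the $h$-vector of a matroid is
not symmetric, and it often goes on increasing long after degree $r/2$. It is
now known to be log-concave, by Huh \cite{huh} in the case representable in
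characteristic zero, and by Ardila, Denham and Huh \cite{adh} and Berget, Spink
and Tseng \cite{bst} in general. Log-concavity does not say where the peak
lies, or how fast the sequence must grow. Swartz \cite{swartz-lower} gave lower
bounds in terms of the size of the smallest cocircuit.

Here we measure a matroid by the independent sets which can be packed into it,
and we give a complete answer to the linear problem. Let
$\kk=(k_1\geq\dots\geq k_r)$ be a partition with positive parts and let
$\lambda=(\lambda_1\geq\lambda_2\geq\dots)$ be its conjugate. The
$h$-polynomial of a rank $r$ matroid $\M$ has a unique expansion
\begin{equation}\label{expansion}
\sum_{i=0}^r h_i(\M)\,t^i=\sum_{j=0}^r c_j\,t^j\prod_{i=j+1}^r\bigl(1+(k_i-1)t\bigr),
\end{equation}
and $c_0=1$. Our main result is that
\begin{equation}\label{cineq}
c_1\geq0,\quad c_2\geq 0,\quad\dots,\quad c_r\geq0
\end{equation}
whenever $\M$ has pairwise disjoint independent sets of sizes
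$\lambda_1,\lambda_2,\dots$. Moreover (\ref{cineq}) implies every linear
inequality which holds for all such matroids.

Every matroid falls under this theorem. For $\kk=(1,\dots,1)$ it says only that
$h_j\geq0$, and the natural choice of $\lambda$ for a given matroid is its rank
partition \cite{dias}. For $\kk=(k,\dots,k)$ the theorem says that if $\M$ has
$k$ disjoint bases, then the shifted Tutte polynomial $T_\M(x+1-k,1)$ has
non-negative coefficients. For example the graph $K_4$ has two disjoint
spanning trees, and
$$1+3t+6t^2+6t^3=(1+t)^3+3t^2(1+t)+2t^3.$$

The resulting monotonicity cannot come from an injective Lefschetz map on the
cohomology of a toric hyperk\"ahler variety, as we explain in
Section~\ref{toric}. Instead we give the elements of $\M$ real multiplicities
and show, by induction on the rank, that each $c_j$ is concave when multiplicity
is moved from one element to another. Moving mass in this way until a vertex of
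a polytope is reached is {\em pipage rounding}. It is due to Ageev and
Sviridenko \cite{ageev}, was adapted to matroids by Calinescu, Chekuri, P\'al
and Vondr\'ak \cite{ccpv}, and was applied to general functions with this
concavity property by Harvey and Olver \cite{harvey}. The new point is that the
alternating sums $c_j$ have this property on exactly the right polyhedron.

Two earlier lines of work in network reliability are close to ours. Polesskii
\cite{polesskii} used packings of forests to bound from below the probability
that a random subgraph is connected. Our bound for the total number of bases is
of that kind, and we do not claim it as new. Brown and Colbourn \cite{brown} and
Wagner \cite{wagner} proved alternating inequalities for face numbers of
matroids, and those of \cite{brown} confine the real zeros of the
$h$-polynomial to $[-1,0)$. Corollary~\ref{consequences} shortens this interval
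to $[-1/(k-1),0)$ when there are $k\geq 2$ disjoint bases.

The paper is arranged as follows. Sections~\ref{matroids} and \ref{toric} fix
notation. Section~\ref{lower} proves (\ref{cineq}) and draws the numerical
consequences, and Section~\ref{complete} proves that the list is complete.
Section~\ref{tutte} carries the argument over to the Tutte polynomial.
Section~\ref{stanley} says what the theorem does and does not give towards
Stanley's conjecture.

\section{Matroid complexes and admissible weights}
\label{matroids}

We identify a matroid $\M$ on a finite set $E$ with its simplicial complex of
independent sets. Its rank function is $\rk$, and $r=\rk E$. Loops are allowed.
The $h$-vector is given by
$$h(\M;t)=\sum_{i=0}^r h_i(\M)\,t^i=\sum_{I\in\M}t^{|I|}(1-t)^{r-|I|}.$$
For $S\in\M$ the contraction $\M/S$ is the link of $S$, regarded as a matroid on
$E\setminus S$. Its rank function is $A\mapsto\rk(A\cup S)-|S|$. The uniform
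matroid of rank $j$ on $n$ elements is $U_{j,n}$.

A {\em weight} is a vector $w\in\R^E$. We write $w(A)=\sum_{e\in A}w_e$, and we
keep the letter $w$ for the restriction of $w$ to a subset of $E$. Put
$$F(\M,w)=\sum_{I\in\M}x^{r-|I|}\prod_{e\in I}w_e\ \in\ \R[x].$$
This polynomial is monic of degree $r$ in $x$, and affine in each $w_e$. If
$\partial_S$ denotes the product of the derivatives $\partial/\partial w_e$ for
$e\in S$, then
\begin{equation}\label{derivative}
\partial_S F(\M,w)=
\begin{cases}F(\M/S,w)&\mbox{if }S\in\M,\\ 0&\mbox{otherwise.}\end{cases}
\end{equation}

From now on $\kk=(k_1,\dots,k_r)$ is any sequence of {\em real} numbers with
$$k_1\geq k_2\geq\dots\geq k_r\geq1.$$
The polynomials
$$N_j=\prod_{i=j+1}^r(x+k_i),\qquad 0\leq j\leq r,$$
form a basis of the polynomials of degree at most $r$. Define $c_j(\M,w)$ by
$$F(\M,w)=\sum_{j=0}^r c_j(\M,w)\,N_j,$$
and write $c_j(\M)$ when all the weights are $1$. Substituting $x=(1-t)/t$ and
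multiplying by $t^r$ shows that the $c_j(\M)$ are the numbers in
(\ref{expansion}). We abbreviate
$$H_j=\prod_{i=j+1}^r\bigl(1+(k_i-1)t\bigr),\qquad\mbox{so that}\qquad
h(\M;t)=\sum_{j=0}^r c_j(\M)\,t^jH_j.$$

\begin{definition}
A weight $w$ is $\kk$-admissible for $\M$ if
\begin{equation}\label{admissible}
w(E\setminus A)\ \geq\ \sum_{i>\rk A}k_i\qquad\mbox{for every }A\subseteq E.
\end{equation}
The matroid $\M$ admits $\kk$ if the constant weight $1$ is $\kk$-admissible.
A weight is basic if it takes the values $k_1,\dots,k_r$, in some order, on the
elements of a basis, and vanishes elsewhere.
\end{definition}

Taking $A=E\setminus\{e\}$ shows that admissible weights are non-negative.
Increasing a coordinate preserves admissibility. Applying (\ref{admissible}) to
the sets which contain a given $S\in\M$ of size $s$, we see that
\begin{equation}\label{contraction}
\begin{array}{c}
\mbox{if $w$ is $\kk$-admissible for $\M$, then}\\
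\mbox{$w$ is $(k_{s+1},\dots,k_r)$-admissible for $\M/S$.}
\end{array}
\end{equation}
The basis attached to the shorter sequence is $N_s,\dots,N_r$, which is part of
the basis attached to $\kk$. This is what will make the induction work.

Suppose that the $k_i$ are integers, and let $\lambda_a=\#\{i:k_i\geq a\}$. An
independent set of size $\lambda_a$ has at least $\max(\lambda_a-\rk A,0)$
elements outside $A$, and these numbers add up to $\sum_{i>\rk A}k_i$. So a
matroid with disjoint independent sets of sizes $\lambda_1,\lambda_2,\dots$
admits $\kk$. The converse is the packing theorem of Edmonds and Fulkerson
\cite{edmonds-fulkerson}. The simplest matroid which admits $\kk$ is
$$\M_\kk=U_{1,k_1}\oplus\dots\oplus U_{1,k_r},\qquad h(\M_\kk;t)=H_0.$$

Non-integral sequences are useful too. In an $\ell$-edge-connected graph, a
partition of the vertices into $m+1\geq2$ parts is crossed by at least
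$\ell(m+1)/2$ edges. Thus for $\ell\geq2$ the graphic matroid admits
$(\ell/2,\dots,\ell/2)$.

\section{Toric hyperk\"ahler varieties}
\label{toric}

A configuration $\B$ of vectors spanning $\Z^r$, together with a generic
parameter, determines a toric hyperk\"ahler orbifold $Y$ of real dimension $4r$.
If $\M_\B$ is the matroid of $\B$, then $b_{2i}(Y)=h_i(\M_\B)$ by
\cite{hausel-sturmfels}. So each inequality below is also an inequality between
Betti numbers. The variety $Y_\kk$ belonging to $\M_\kk$ is the product of the
minimal resolutions of the surface singularities $\C^2/\Z_{k_i}$.

This example shows the limit of the Lefschetz method. Let $r$ be even and let
all $k_i$ be equal to $k\geq3$. A class $\omega\in H^2(Y_\kk,\C)$ is a sum
$\omega_1+\dots+\omega_r$ of classes from the factors, and $\omega_i^2=0$. Hence
$\omega$ annihilates
$$(\omega_1-\omega_2)(\omega_3-\omega_4)\cdots(\omega_{r-1}-\omega_r),$$
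which is non-zero for generic $\omega$. By semicontinuity, multiplication by
$\omega$ from $H^{r}$ to $H^{r+2}$ is not injective for any $\omega$. Yet the
Betti numbers $b_{2i}=\binom{r}{i}(k-1)^i$ increase until $i$ is about
$(1-1/k)r$.

\section{The lower bound theorem for matroid complexes}
\label{lower}

Our main result is the following.

\begin{theorem}\label{main}
Let $\M$ be a matroid of rank $r$ and let $w$ be $\kk$-admissible for $\M$. Then
$$c_j(\M,w)\geq0\qquad\mbox{for }0\leq j\leq r.$$
If $\M'$ is a matroid of rank $r$ on the same set and $\M\subseteq\M'$, then
also $c_j(\M,w)\leq c_j(\M',w)$. In particular, if $\M$ has $n$ elements and
admits $\kk$, then
$$0\leq c_j(\M)\leq c_j(U_{r,n}).$$
\end{theorem}

Before proving it we record what it says about $h$-vectors. Write
$H_0=\sum_i\eta_it^i$.

\begin{corollary}\label{consequences}
Let $\M$ be a matroid of rank $r$ which admits $\kk$, and let $h_i=h_i(\M)$.
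\begin{enumerate}
\item We have $h_i\geq\eta_i$ for all $i$.
\item Let $m,s\geq0$ be integers. If $(1-t)^mH_0$ has non-negative coefficients
in all degrees up to $s$, then so does $(1-t)^mh(\M;t)$.
\item We have $h_0\leq h_1\leq\dots\leq h_s$ for
$s=\lfloor\sum_{i}(1-1/k_i)\rfloor$.
\item If $k_r>1$, then $h_0/\eta_0\leq h_1/\eta_1\leq\dots\leq h_r/\eta_r$.
\item If $k_r>1$, then every real zero of $h(\M;t)$ lies in $[-1/(k_r-1),0)$.
\end{enumerate}
\end{corollary}

For a matroid with $k\geq2$ disjoint bases, part 4 gives
$$i\,h_i\geq(k-1)(r-i+1)\,h_{i-1}\quad(1\leq i\leq r),\qquad
h_{r-i}\geq(k-1)^{r-2i}\,h_i\quad(i\leq r/2).$$
For the graphic matroid of an $\ell$-edge-connected graph, part 3 gives
monotonicity up to degree $\lfloor(1-2/\ell)r\rfloor$. For integral $\kk$,
part 1 says that $Y_\kk$ has the smallest Betti numbers, in every degree, among
the toric hyperk\"ahler orbifolds whose matroid admits $\kk$.

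\paragraph{\it Proof of Corollary.}
Part 1 holds because $c_0=1$ and each $H_j$ has non-negative coefficients.

For part 2 it is enough to show that $(1-t)^mH_j$ has non-negative coefficients
in all degrees up to $s-j$. We use induction on $j$, the case $j=0$ being the
hypothesis. Write $(1-t)^mH_j=\sum_la_lt^l$ and $\kappa=k_j-1\geq0$, and suppose
that $a_l<0$ for some $l\leq s-j$. Then $l\geq1$, since $a_0=1$. As
$H_{j-1}=(1+\kappa t)H_j$, the induction hypothesis in degrees $l$ and $l+1$
gives
$$\kappa a_{l-1}\geq|a_l|,\qquad a_{l+1}\geq\kappa|a_l|.$$
So $\kappa>0$ and $a_{l-1}a_{l+1}\geq a_l^2>0$. But $(1-t)^mH_j$ has only real
zeros, so Newton's inequalities give $a_l^2\geq(1+1/l)\,a_{l-1}a_{l+1}$. This is
a contradiction.

For part 3, note that $H_0/H_0(1)$ is the generating function of a sum of
independent Bernoulli variables, with mean $\sum_i(1-1/k_i)$. Such a
distribution is unimodal, and by Darroch's theorem \cite{darroch} its modes
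differ from its mean by less than $1$. So $\eta_0\leq\dots\leq\eta_s$, and
part 2 applies with $m=1$.

For part 4, let $A_{j,i}$ be the coefficient of $t^i$ in $t^jH_j$. It is
positive for $j\leq i\leq r$, zero otherwise, and log-concave in $i$. For
$1\leq j\leq i\leq r$ we have
$$\frac{A_{j-1,i}}{A_{j,i}}=k_j-1+\frac{A_{j,i+1}}{A_{j,i}},$$
which is positive and non-increasing in $i$. Multiplying these ratios, we find
that $A_{j,i}/A_{0,i}$ is non-decreasing for $j\leq i\leq r$. It is zero for
$i<j$. Therefore $h_i/\eta_i=\sum_jc_j(\M)A_{j,i}/A_{0,i}$ is non-decreasing.

For part 5, all $N_j$ are positive when $x>-k_r$, so $F(\M,1)$ is positive
there. If $t>0$ or $t<-1/(k_r-1)$, then $x=(1-t)/t$ lies in this range. Finally
$h(\M;0)=1$. \done

The proof of the theorem uses the following form of pipage rounding. The
argument with tight sets goes back to Edmonds \cite{edmonds}. We write
$\varepsilon_e$ for the coordinate vectors of $\R^E$.

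\begin{lemma}\label{rounding}
Let $Q$ be the polyhedron of $\kk$-admissible weights for $\M$, and let
$\phi:Q\to\R$ be continuous. Suppose that
\begin{itemize}
\item[(a)] $\phi$ is non-decreasing along every segment in $Q$ of direction
$\varepsilon_e$, and
\item[(b)] $\phi$ is concave along every segment in $Q$ of direction
$\varepsilon_a-\varepsilon_b$.
\end{itemize}
Then for each $w\in Q$ there is a basic weight $p\in Q$ with
$\phi(p)\leq\phi(w)$.
\end{lemma}

\begin{proof}
The set $K=\{p\in Q:p(E)\leq w(E)\}$ is compact and contains $w$. Among the
points of $K$ where $\phi$ is smallest, consider those where $p(E)$ is smallest,
and among these choose $p$ of largest Euclidean norm. We show that $p$ is basic.

Put $k_{r+1}=0$. The slack in (\ref{admissible}) is
$$\sigma(A)=p(E\setminus A)-\sum_{i=1}^rk_i+\sum_{m=1}^r(k_m-k_{m+1})\min(\rk A,m).$$
Each $\min(\rk A,m)$ is the rank function of a truncation of $\M$, so $\sigma$
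is submodular. It is also non-negative. Hence the {\em tight} sets, those with
$\sigma(A)=0$, are closed under union and intersection. The set $E$ is tight.

If some element $e$ belonged to every tight set, then we could lower $p_e$
slightly and stay in $K$. By (a) this would not increase $\phi$, and it would
decrease $p(E)$, contrary to the choice of $p$. So the intersection of all tight
sets is empty, and $\emptyset$ is tight.

Suppose that $a\neq b$ and that no tight set contains exactly one of $a$ and
$b$. For small $\delta>0$ both points
$p^\pm=p\pm\delta(\varepsilon_a-\varepsilon_b)$ lie in $K$, and
$p^\pm(E)=p(E)$. By (b) we have $\phi(p^+)+\phi(p^-)\leq2\phi(p)$, so both
points minimize $\phi$. One of them has larger norm than $p$, which is again a
contradiction. So any two elements are separated by a tight set.

Now take a maximal chain $\emptyset=A_0\subset A_1\subset\dots\subset A_q=E$ of
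tight sets. If $A_l\setminus A_{l-1}$ contained two elements, and $T$ were a
tight set separating them, then $(T\cup A_{l-1})\cap A_l$ could be inserted in
the chain. So $A_l\setminus A_{l-1}$ consists of a single element $e$.
Subtracting the equations $\sigma(A_{l-1})=0$ and $\sigma(A_l)=0$ gives
$p_e=k_{\rk A_l}$ if $\rk A_l>\rk A_{l-1}$, and $p_e=0$ otherwise. The elements
at which the rank increases form a basis, so $p$ is basic.
\end{proof}

\paragraph{\it Proof of Theorem~\ref{main}.}
We prove the first statement by induction on $r$, for all $\kk$ at once. If
$r=0$, then $F(\M,w)=1$. Let $r\geq1$, fix $j$, and put $\phi(w)=c_j(\M,w)$.

Let $w\in Q$ and let $S\subseteq E$ be non-empty. If $S\in\M$, then by
(\ref{contraction}) and the induction hypothesis, $F(\M/S,w)$ is a non-negative
combination of $N_{|S|},\dots,N_r$. So (\ref{derivative}) shows that, whether or
not $S\in\M$,
\begin{equation}\label{positive}
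\partial_S\phi(w)\geq0.
\end{equation}
For $S=\{e\}$ this is condition (a) of Lemma~\ref{rounding}. Since $\phi$ is
affine in each coordinate,
$$\frac{d^2}{d\delta^2}\,\phi\bigl(w+\delta(\varepsilon_a-\varepsilon_b)\bigr)
=-2\,\partial_{\{a,b\}}\phi(w)\leq0,$$
which is condition (b). So $\phi(w)\geq\phi(p)$ for some basic weight $p$. Every
subset of the support of $p$ is independent, and therefore
$$F(\M,p)=\prod_{i=1}^r(x+k_i)=N_0.$$
Thus $\phi(p)\geq0$, which proves the first statement.

The second statement is proved by another induction on $r$, with
$$\phi(w)=c_j(\M',w)-c_j(\M,w)$$
on the same polyhedron $Q$. The rank function of $\M'$ is at least that of $\M$,
so every $w\in Q$ is admissible for $\M'$. We check (\ref{positive}) for
non-empty $S$. If $S\in\M$, it follows from the induction hypothesis applied to
$\M/S\subseteq\M'/S$. If $S\in\M'\setminus\M$, it follows from the first
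statement applied to $\M'/S$. If $S\notin\M'$, the derivative is zero. So
Lemma~\ref{rounding} applies as before. A basis of $\M$ is a basis of $\M'$,
and so $\phi$ vanishes at every basic weight. Hence $\phi\geq0$ on $Q$. \done

\begin{remark}
1. The hypothesis of Theorem~\ref{main} is the weakest one which works for $\M$
and all its contractions. Let $A$ be a flat of rank $s<r$ with basis $S$.
Computed with respect to $(k_{s+1},\dots,k_r)$,
$$c_1(\M/S,w)=w(E\setminus A)-\sum_{i>s}k_i.$$
For non-negative weights it suffices to test (\ref{admissible}) on flats. So the
theorem says that if $c_1\geq0$ for all contractions, then $c_j\geq0$ for all
contractions and all $j$.

2. Corollary~\ref{consequences} goes beyond (\ref{glb}) when the harmonic mean
of the $k_i$ is sufficiently larger than $2$. It does not contain (\ref{glb})
for sparse coloop-free matroids, such as a single long circuit.
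\end{remark}

\section{Proof that the inequalities are complete}
\label{complete}

In this section the $k_i$ are integers.

\begin{theorem}\label{hull}
The closed convex hull of the $h$-polynomials of the rank $r$ matroids which
admit $\kk$ is the simplicial cone
$$\Bigl\{\,H_0+\sum_{j=1}^rc_j\,t^jH_j\ :\ c_1,\dots,c_r\geq0\,\Bigr\}.$$
The same is true if only rationally representable matroids are used.
\end{theorem}

\begin{proof}
By Theorem~\ref{main} the hull lies in the cone. It contains the apex
$H_0=h(\M_\kk;t)$. For $1\leq j\leq r$ and $n\geq jk_1$ consider the rationally
representable matroid
$$\M_{j,n}=U_{j,n}\oplus U_{1,k_{j+1}}\oplus\dots\oplus U_{1,k_r}.$$
It contains a copy of $\M_\kk$ as a subcomplex, so it has the required disjoint
independent sets and admits $\kk$. Its $h$-polynomial is $h(U_{j,n};t)H_j$, and
$h(U_{j,n};t)/\binom{n}{j}$ tends to $t^j$ as $n\to\infty$. Fix $c\geq0$ and put
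$\theta=c/\binom{n}{j}$. For large $n$ the polynomial
$$(1-\theta)H_0+\theta\,h(\M_{j,n};t)$$
lies in the convex hull, and it tends to $H_0+c\,t^jH_j$. So the closed convex
hull contains every extreme ray of the cone.
\end{proof}

We can also describe the case of equality in degree two, where $\M_\kk$ plays
the part that stacked polytopes play in the lower bound theorem.

\begin{theorem}
Let $\M$ be a matroid of rank $r\geq2$ which admits $\kk$ and has exactly
$k_1+\dots+k_r$ elements. Then $h_2(\M)=h_2(\M_\kk)$ if and only if
$\M\cong\M_\kk$.
\end{theorem}

\begin{proof}
Applying (\ref{admissible}) to the set of loops shows that there are none. Let
$p_1\geq p_2\geq\dots$ be the sizes of the parallel classes. The union of the
first $m$ classes has rank at most $m$, so (\ref{admissible}) gives
$p_1+\dots+p_m\leq k_1+\dots+k_m$ for $m\leq r$. Thus $\kk$ majorizes $(p_i)$.
The complexes $\M$ and $\M_\kk$ have the same rank and the same number of
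vertices. So $h_2(\M)-h_2(\M_\kk)$ is the difference of their numbers of edges,
namely $\frac12(\sum k_i^2-\sum p_i^2)$. By strict convexity of the square, this
vanishes only if $(p_i)=\kk$. In that case $\M$ has rank $r$ and exactly $r$
parallel classes, so it is their direct sum.
\end{proof}

\section{Proof of the inequalities for the Tutte polynomial}
\label{tutte}

The polynomial $F(\M,1)$ is the specialization $T_\M(x+1,1)$ of the Tutte
polynomial
$$T_\M(x+1,y)=\sum_{A\subseteq E}x^{r-\rk A}(y-1)^{|A|-\rk A}.$$
For $0\leq y<1$ and real $a>0$ write $[a]=(1-y^a)/(1-y)$. Put $[0]=0$, and put
$[a]=a$ when $y=1$. The method of Section~\ref{lower} gives the following
generalization.

\begin{theorem}\label{tuttethm}
Let $\M$ admit $\kk$ and let $0\leq y\leq1$. Then
$$T_\M(x+1,y)=\sum_{j=0}^rc_j(y)\prod_{i=j+1}^r\bigl(x+[k_i]\bigr)
\qquad\mbox{with all }c_j(y)\geq0.$$
\end{theorem}

If $\M$ has no loops, then $T_\M$ is monic in its first variable, so $c_0(y)=1$.
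This gives at once:

\begin{corollary}
If a loop-free matroid $\M$ of rank $r\geq1$ admits $\kk$, then
$$T_\M(x,y)\ \geq\ \prod_{i=1}^r\bigl(x-1+[k_i]\bigr)
\qquad\mbox{for }0\leq y\leq1,\quad x\geq1-[k_r].$$
For integral $\kk$, equality holds for $\M_\kk$.
\end{corollary}

Thus $k$ disjoint bases keep the Tutte polynomial of a loop-free matroid
positive for $0\leq y\leq1$ and $x>-(y+y^2+\dots+y^{k-1})$. For zero-free regions
which need no packing hypothesis, see Jackson and Sokal \cite{jackson}.

\paragraph{\it Proof of Theorem~\ref{tuttethm}.}
The $c_j(y)$ are continuous on $[0,1]$, so we may assume $0<y<1$. Define
$$Z(\M,w)=\sum_{A\subseteq E}x^{r-\rk A}(y-1)^{|A|-\rk A}\prod_{e\in A}[w_e].$$
At the constant weight $1$ this is $T_\M(x+1,y)$. We show by induction on $r$
that, for admissible $w$, it is a non-negative combination of the polynomials
$\widetilde N_j=\prod_{i>j}(x+[k_i])$.

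A loop $e$ contributes the positive factor $1+(y-1)[w_e]=y^{w_e}$, and deleting
it preserves admissibility. So we may assume that there are no loops, and this
also settles the case $r=0$. Let $\phi(w)$ be the coefficient of
$\widetilde N_j$ in $Z(\M,w)$.

The polynomial $Z(\M,w)$ is affine in $[w_e]$, with slope $Z(\M/e,w)$. By
(\ref{contraction}) and the induction hypothesis, this slope is a non-negative
combination of $\widetilde N_1,\dots,\widetilde N_r$. Since $[w_e]$ increases
with $w_e$, condition (a) of Lemma~\ref{rounding} holds.

For (b), take an admissible $w$ and keep all its coordinates fixed except $w_a$
and $w_b$. With $u=y^{w_a}$ and $v=y^{w_b}$ we can write
$$\phi=\alpha_0+\alpha_1u+\alpha_2v+\alpha_3uv,$$
where the $\alpha_i$ are constants. Increasing $w_b$ preserves admissibility, so
the statement about slopes gives $\alpha_1+\alpha_3v\leq0$ for arbitrarily small
$v>0$. Hence $\alpha_1\leq0$, and in the same way $\alpha_2\leq0$. In the
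direction $\varepsilon_a-\varepsilon_b$ the product $uv$ is constant, while $u$
and $v$ are convex. So $\phi$ is concave in this direction.

At a basic weight $p$ we have $Z(\M,p)=\widetilde N_0$, and
Lemma~\ref{rounding} completes the induction. \done

\section{Pure $O$-sequences and simplicial posets}
\label{stanley}

A {\em pure $O$-sequence} counts, by degree, the divisors of a finite non-empty
set of monomials of equal degree. The following question from
\cite{stanley-conjecture} motivates much of the work on these inequalities. See
\cite{oh} for a recent account of the known cases.

\begin{conjecture}[Stanley]
Every matroid $h$-vector is a pure $O$-sequence.
\end{conjecture}

A {\em simplicial poset} \cite{stanley-posets} is a finite poset with a least
element in which every lower interval is a Boolean algebra. It is {\em pure} if
all its maximal elements have the same rank.

\begin{theorem}\label{poset}
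If a matroid $\M$ of rank $r$ has two disjoint bases, then there is a pure
simplicial poset of rank $r$ with exactly $h_i(\M)$ elements of rank $i$, for
every $i$. This applies to the graphic matroid of every $4$-edge-connected
graph.
\end{theorem}

\begin{proof}
In both cases $\M$ admits $\kk=(2,\dots,2)$. The $c_j=c_j(\M)$ are integers,
because the $N_j$ are monic with integer coefficients. By Theorem~\ref{main}
they are non-negative.

Start with the Boolean algebra of subsets of $\{1,\dots,r\}$. For each $j\geq1$
and each $1\leq\alpha\leq c_j$, add new elements $(S,j,\alpha)$, where $S$ runs
over the subsets containing $\{1,\dots,j\}$. The elements below $(S,j,\alpha)$
are declared to be $(S',j,\alpha)$ for the subsets $S'\subseteq S$ which contain
$\{1,\dots,j\}$, and the original element $S'$ for all other $S'\subseteq S$.
Every lower interval is Boolean and every maximal element has rank $r$. The rank
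generating function is $\sum_jc_jt^j(1+t)^{r-j}=h(\M;t)$.
\end{proof}

\begin{remark}
Theorem~\ref{poset} falls short of Stanley's conjecture for these matroids,
because different elements of the poset may lie above the same atoms. If
$(c_0,\dots,c_r)$ happens to be an $O$-sequence, then it is the $h$-vector of a
Cohen--Macaulay complex of rank $r$ by \cite{stanley-conjecture}. The face
numbers of that complex are the $h_i(\M)$, and the conjecture follows for $\M$.
The vector $(1,0,3,2)$ of $K_4$ shows that this does not always happen. In view
of Theorem~\ref{hull}, any further numerical restriction valid for all rank $r$
matroids with two disjoint bases has to be non-linear.
\end{remark}

\end{document}
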